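\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{rescaled}{Theorem 0.1$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[Perelman's collapsing theorem]{An elementary proof of Perelman's collapsing theorem for $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a $3$-manifold which is locally volume collapsed under a lower sectional curvature bound is a graph manifold. No upper bound on the curvature or its derivatives is assumed. An explicit Morse function shows that a metric ball of suitable radius embeds in a handlebody with at most one $2$-handle attached, and this determines its topology. After a net of such balls is removed, a gradient flow pushes the rest of the manifold into a set that is one-dimensional at small scale. A cut-and-paste argument finishes the proof. We use no stability theorem, soul theorem, fibration theorem, Ricci flow or hyperbolization, and we glue no local fibrations.
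\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Perelman's collapsing theorem \cite[Theorem 7.4]{Per2003} identifies the thin part of a three-dimensional Ricci flow at large times. In this paper we derive it from comparison geometry, Morse theory and classical $3$-manifold topology.

\subsection{Statement of the theorem and the two difficulties}

A \emph{graph manifold} is a connected sum of compact orientable $3$-manifolds, each of which is a solid torus or splits along incompressible tori into Seifert manifolds.

\begin{theorem}[Perelman's collapsing theorem]\label{main}
Let $M_\alpha$ be a sequence of compact connected oriented Riemannian $3$-manifolds, whose boundaries are empty or are convex unions of incompressible tori. Let $\omega_\alpha\to0$. Assume that for each $x\in M_\alpha$ there is a radius $0<\rho\le\diam M_\alpha$ such that
\begin{equation}\label{hyp}
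\vol B(x,\rho)\le\omega_\alpha\rho^3\qquad\text{and}\qquad \sec\ge-\rho^{-2}\ \text{ on }B(x,\rho).
\end{equation}
Then $M_\alpha$ is a graph manifold for all large $\alpha$.
\end{theorem}

This contains the main theorem of Cao and Ge \cite{CaoGe}. Their statement also requires $\rho<1$ and small boundary tori with nearly cuspidal collars, which we shall not need. In \S\ref{final} we reduce Theorem~\ref{main} to the following re-scaled form.

\begin{rescaled}
For every sufficiently small $\lambda>0$ the following holds. Let $M$ be a closed connected oriented Riemannian $3$-manifold and $r\colon M\to(0,\infty)$ a $\lambda$-Lipschitz function. Suppose that for each $x\in M$, after all distances are divided by $r(x)$,
\[
\sec\ge-\lambda^2\ \text{ on }B(x,1/\lambda),\qquad M\ne B(x,1),\qquad \vol B(x,1)\le\lambda .
\]
Then $M$ is a graph manifold.
\end{rescaled}

There are two difficulties. One is to find the topology of small balls when the metrics have no smooth limit; in particular, fake $3$-balls must be excluded. The other is to pass from this local information to the topology of $M$.

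\subsection{Earlier proofs and related work}

Shioya and Yamaguchi \cite{SY2000,SY2005} and Cao and Ge \cite{CaoGe} treat the first difficulty with Perelman's stability theorem and a soul theorem for three-dimensional Alexandrov spaces. Morgan and Tian \cite{MT2008} and Kleiner and Lott \cite{KL2014} assume bounds on the derivatives of curvature. Kleiner and Lott also explain how to remove these bounds, using the same two theorems. All these proofs meet the second difficulty by constructing local fibrations of several types and making them compatible. The recent formalization of geometrization \cite{Lean2026} follows \cite{KL2014}.

The closest predecessor of our global argument is the work of Bessi\`eres, Besson, Boileau, Maillot and Porti \cite{BBBMP2010}, who remove one local model and cover the remainder with multiplicity three. They need Gromov's vanishing theorem and Thurston's hyperbolization of Haken manifolds. They also assume derivative bounds, and that $M$ is irreducible and not simply connected. By removing a whole net of local models we lower the multiplicity to two, where elementary topology suffices.

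The closest predecessor of our local argument is Kapovitch's theorem \cite[Theorem 6.1]{Kap2005}. Using Perelman's concave functions and the partial convexity of Wu \cite{Wu1987}, he bounds the indices of the handles of a small ball in terms of the dimension of the limit space. Over a one-dimensional limit that bound allows any number of $2$-handles. Our function gives at most one, in every case, and involves no limit space. Other borrowed ideas are credited where they appear.

\subsection{Outline of the proof}

Call a compact $3$-manifold \emph{elementary} if, roughly, it is a punctured graph manifold with virtually abelian fundamental group. The proof has three steps.

\smallskip\noindent\textbf{Step 1} (\S\ref{local}). Every point has an elementary neighborhood of definite size. This step does not use the volume hypothesis.

\smallskip\noindent\textbf{Step 2} (\S\ref{topology}). A $3$-manifold bounded by spheres and tori is a punctured graph manifold if it is covered by \emph{two} open sets whose components lie in elementary submanifolds.

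\smallskip\noindent\textbf{Step 3} (\S\ref{spine}). Remove elementary neighborhoods of the points of a net. The gradient flow of the distance to the net pushes the remainder towards the cut locus. Since $M$ looks at most two-dimensional, the image looks at most one-dimensional, and Step 2 applies to it.

\smallskip
The model case is a circle bundle with short fibers over a surface. The punctured surface retracts to a graph, so the bundle minus finitely many fibers retracts to a union of annuli and circles. The argument never has to locate singular fibers, boundary points of the base, or regions where the dimension of the base changes.

\section{Brief review of critical point theory and graph manifolds}

We write $d_C$ for the distance to a closed set $C$. A unit vector \emph{points to} $C$ if it is the initial vector of a shortest path to $C$. The metric, as a quadratic form, is $I$, and $a^2$ denotes the form $\langle a,\cdot\rangle^2$. Comparison theorems are used in their local form, well inside a relatively compact ball on which the curvature bound holds.

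\subsection{Smoothing with control of the Hessian}

Let $g$ be a continuous function on an open subset of a Riemannian manifold. A \emph{system of supports} for $g$ assigns to each point $y$ a nonempty set $J_y$ of pairs $(v,H)$, a vector and a quadratic form at $y$, such that:
\begin{itemize}
\item for each $(v,H)\in J_y$ there is a smooth function $\bar g\ge g$ near $y$ with $\bar g(y)=g(y)$, $\nabla\bar g(y)=v$ and $\Hess\bar g(y)\le H$;
\item the union of the $J_y$ over any compact set is compact.
\end{itemize}
We call $y$ \emph{critical} if the convex hull of $J_y$ contains a pair $(0,H)$.

For $d_C$ we take the pairs $(-a,hI)$, where $a$ points to $C$. By Hessian comparison, any continuous $h>k\coth(kd_C)$ will do if $\sec\ge-k^2$ along the shortest paths to $C$. The critical points are then those of Grove and Shiohama \cite{GS1977}. Supports pass by the chain rule to a smooth function of several such functions, provided it is nondecreasing in each. For a minimum of two functions we take the supports of those which attain it.

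\begin{lemma}[cf.\ Richberg \cite{Ric1968}]\label{smooth}
Let $g$ have a system of supports and let $K$ be a compact subset of its domain. There are Morse functions $g_n$, defined near $K$ and converging to $g$ uniformly on $K$, with the following property. If $y_n\to y$ in $K$, then for some $(v,H)$ in the convex hull of $J_y$ we have, along a subsequence,
\[
\nabla g_n(y_n)\to v,\qquad \Hess g_n(y_n)\le H+o(1).
\]
\end{lemma}

\begin{proof}
For each $y\in K$ choose $(v,H)\in J_y$ and a corresponding $\bar g$. Put $h=\bar g+d_y^2/n$. Restrict $h$ to a closed ball about $y$, of radius less than $1/n$, on which $h-g<1/n$, $|\nabla h-v|<1/n$ and $\Hess h\le H+(3/n)I$. Subtract a constant less than $1/n$, so that $h<g$ at $y$ while still $h>g$ on the boundary of the ball. Choose finitely many such functions $h_1,\dots,h_k$ for which the sets $\{h_i<g\}$ cover $K$. Extend each by a large constant outside its ball.

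Let $m$ be the convolution of $\min\colon\mathbb R^k\to\mathbb R$ with a mollifier of very small support, and put $g_n=m(h_1,\dots,h_k)$. This is smooth near $K$, since it does not depend on $h_i$ near or outside the boundary of the $i$-th ball. The function $m$ is concave, and its partial derivatives $m_i$ are nonnegative with sum $1$. Hence
\[
\nabla g_n=\sum m_i\nabla h_i,\qquad \Hess g_n\le\sum m_i\Hess h_i .
\]
The assertion follows from the compactness condition on $J$. A $C^2$-small perturbation makes $g_n$ Morse.
\end{proof}

In particular, if $g$ has no critical point in $K$, then neither has $g_n$ for large $n$.

\subsection{Graph manifolds and elementary pieces}

All $3$-manifolds are orientable. We write $\widehat N$ for $N$ with its boundary spheres capped by balls. From \cite{Hem1976} we use Alexander's theorem, the loop and sphere theorems, and the existence and uniqueness of prime decompositions. We use the fact that $b_1(N)$ is at least the total genus of $\partial N$, and the fact that a compressible torus in an irreducible manifold bounds a solid torus or lies in a ball. We also need three further classical results. None depends on the Poincar\'e conjecture.

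\begin{itemize}
\item[(T1)] The class of graph manifolds is closed under gluing along boundary tori (compressible or not), under connected sums and under passing to summands. Cutting an irreducible graph manifold along incompressible tori gives graph manifolds. See \cite{Wal1967} and \cite[\S2.4]{Mat2007}.
\item[(T2)] A compact irreducible $3$-manifold with nonempty boundary and virtually abelian fundamental group is a ball, a solid torus, or an interval bundle over a torus or Klein bottle \cite[Chapters 5 and 10]{Hem1976}. All but the ball are Seifert manifolds.
\item[(T3)] (Haken's lemma.) A Heegaard splitting of a compact $3$-manifold without boundary spheres is a connected sum of Heegaard splittings of its prime summands. This follows by iterating \cite[Lemma 1.1]{CG1987}.
\end{itemize}

\begin{lemma}\label{onehandle}
If $W$ is a handlebody with at most one $2$-handle attached, then every closed prime summand of $\widehat W$ has Heegaard genus at most one, and so is a graph manifold.
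\end{lemma}

\begin{proof}
The boundary $\Sigma$ of the handlebody, pushed inward, is a Heegaard surface of $\widehat W$. For the compression body $C$ on its outer side, the kernel of $H_1(\Sigma)\to H_1(C)$ is cyclic. In the decomposition (T3), a closed summand with a splitting of genus $k$ contributes $\mathbb Z^k$ to this kernel.
\end{proof}

\begin{definition}
A group is \emph{small} if it has a subgroup of finite index that is a quotient of $\mathbb Z^2$. A compact connected $3$-manifold $E$ is \emph{elementary} if all its boundary components are spheres or tori, $\widehat E$ is a graph manifold, and $\pi_1E$ is small.
\end{definition}

Subgroups and quotients of small groups are small. Attaching a $2$-handle to an elementary manifold adds a puncture, and possibly performs a Dehn filling. Hence (T1) gives:
\begin{equation}\label{closure}
\parbox{0.85\textwidth}{\emph{Attaching $2$-handles or $3$-handles to an elementary manifold, or cutting it along spheres, yields manifolds with elementary components.}}
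\end{equation}

\section{The topology of small balls}\label{local}

\begin{theorem}\label{balls}
There is a universal $\mu\in(0,\frac1{10})$ with the following property. Let $M$ be a closed connected oriented Riemannian $3$-manifold, $x\in M$ and $\varrho>0$. Suppose that $\sec\ge-\varrho^{-2}$ on $B(x,10\varrho)$ and $M\ne B(x,\varrho)$. Then there are $\ell\in[\mu\varrho,\varrho/10]$ and elementary submanifolds $V^-\subset V$ such that
\[
V^-\subset B(x,\ell),\qquad B(x,4\ell)\subset V\subset B(x,5\ell),\qquad V\setminus\Int V^-\cong\partial V\times[0,1].
\]
\end{theorem}

The proof occupies this section. Fix $\eta=10^{-4}$ and a sufficiently small universal constant $\e<\eta/10$.

\subsection{Choice of a conical scale}

We use a pigeonhole argument as in \cite{Gro1981}. Let $D_k$ be the set of initial unit vectors of shortest paths from $x$ of length $\e^{2k}\varrho$. These sets are nonempty and increase with $k$. The size of an $\e$-separated subset of $S^2$ is bounded. So for some $k\le k_0(\e)$, every vector of $D_{k+1}$ makes an angle at most $\e$ with a vector of $D_k$.

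Take $\e^{2k+1}\varrho$ as the unit of length. We shall prove the theorem with $\ell=1/10$. Now $\sec\ge-\e^2$ on $B(x,10/\e)$. Let $Q$ be the set of points at distance $1/\e$ from $x$. By hinge comparison, a point $y$ with $\e\le d_x(y)\le2$ lies within $2\e d_x(y)$ of the point at distance $d_x(y)$ on some shortest path from $x$ to $Q$. Therefore
\begin{equation}\label{cone}
d_Q\ge\frac1\e-d_x\ \text{ everywhere},\qquad d_Q\le\frac1\e-(1-2\e)d_x\ \text{ where }\e\le d_x\le2 .
\end{equation}
On $B(x,2)$ the function $d_Q$ has the supports $(-b,2\e I)$, with $b$ pointing to $Q$. Consider a geodesic in $B(x,2)$ from $y$ to $o$, of length $t>0$ and with initial unit vector $a$. Along it $d_Q''\le2\e$ in the barrier sense, so for every such $b$ at $y$,
\begin{equation}\label{angle}
\langle a,b\rangle\le\frac{d_Q(y)-d_Q(o)}t+\e t .
\end{equation}

Take $o=x$. If $\e\le d_x(y)\le1$, then $\langle a,b\rangle\le-1+3\e$ for all $a$ pointing to $x$. So $d_x$ has no critical point in this annulus. Level sets of a smoothing of $d_x$ then bound connected domains $V^-\subset V$ that differ by a collar and satisfy
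\[
B(x,\e)\subset V^-\subset B(x,3\e),\qquad B(x,\tfrac25)\subset V\subset B(x,\tfrac12).
\]
Note that $\partial V\ne\varnothing$. It remains to show that $V$ is elementary.

\subsection{The boundary and the fundamental group}

\begin{lemma}\label{pione}
The components of $\partial V$ are spheres or tori, and $\Gamma=\pi_1V$ is small.
\end{lemma}

\begin{proof}
Let $\tilde x$ lie over $x$ in the universal cover of $V$, and put $|\gamma|=d(\tilde x,\gamma\tilde x)$ for $\gamma\in\Gamma$. Since $V$ deforms into $B(x,3\e)$, the elements with $|\gamma|\le7\e$ generate $\Gamma$.

Let $k$ be the largest number of vectors in $\mathbb R^3$ with pairwise angles at least $\pi/4$. Suppose that a boundary component has genus at least $2$. Then $b_1(V)>0$, so $V$ has a connected $k$-fold cover. The boundary of this cover has total genus greater than $k$. Hence its fundamental group $\Gamma'$ cannot be generated by $k$ elements.

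On the other hand, $\Gamma'$ has index $k$, so it is generated by elements with $|\gamma|\le14k\e<1/100$. Form Gromov's short basis \cite{Gro1978}: let $\gamma_j$ be a shortest element of $\Gamma'$ outside the subgroup generated by $\gamma_1,\dots,\gamma_{j-1}$. For $i<j$ we have $|\gamma_i|\le|\gamma_j|\le|\gamma_i^{-1}\gamma_j|$, and $|\gamma_j|<1/100$. By Toponogov's theorem, the shortest paths from $\tilde x$ to the points $\gamma_j\tilde x$ make pairwise angles at least $\pi/4$. So at most $k$ elements generate $\Gamma'$, a contradiction.

Now let $\Omega\cong F\times(0,1]$ be a component of $V\setminus V^-$. We claim that the image of $\pi_1F$ has index at most $2$ in $\Gamma$, which proves the lemma. Choose $y\in\Omega$ and a lift $\tilde y$ with $d(x,y)=d(\tilde x,\tilde y)=1/100$. If the index is at least $3$, the preimage of $\Omega$ has at least three components, which $\Gamma$ permutes transitively. Then there are three elements, each a product of at most two generators, that move $\tilde y$ into different components. The three resulting points are at distance between $1/100$ and $1/100+14\e$ from $\tilde x$. A path joining two of them crosses the preimage of $V^-$, so its length is at least $2/100-6\e$. By Toponogov's theorem, all three angles at $\tilde x$ are close to $\pi$. This is impossible.
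\end{proof}

\subsection{A handle decomposition with at most one $2$-handle}

Let $p$ be a maximum point of $d_Q$ on $\bar B(x,2)$. By \eqref{cone}, $d(x,p)<\e$. On $\bar B(p,1)$ put
\[
u=d_p,\qquad w=d_Q(p)-d_Q,\qquad\text{so that}\quad \max(0,u-5\e)\le w\le u .
\]
From now on $a$ and $a_0$ denote vectors pointing to $p$, and $b$ a vector pointing to $Q$. The supports of $u$ are $(-a,(2/u)I)$. By \eqref{angle} with $o=p$, for every $\kappa\ge0$,
\begin{equation}\label{regular}
\langle b+\kappa a,\,a_0\rangle\le\kappa-\frac wu+\e u .
\end{equation}
Let $\zeta(u)=\eta(u-u^2/4)$. On $(0,1]$ we have $0<\zeta'\le\eta$, $\zeta''<0$ and $\zeta/u-\zeta'=\eta u/4$. Define
\[
Y=\zeta(u)-w,\qquad Y_0=\tfrac12\zeta(u)-w,\qquad Z=\{Y_0\ge0\}.
\]
The sets $Z$ and $\{Y>0\}$ lie in $B(p,6\e)$. In the model $M=F\times\mathbb R$, with $F$ a small surface, $Z$ is a thin neighborhood of a copy of $F$, pinched at $p$.

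\begin{lemma}\label{shrink}
$V$ embeds in every neighborhood of $Z$.
\end{lemma}

\begin{proof}
The supports of $Y_0$ have gradients $-(b+\frac12\zeta'a)$. At a point other than $p$ with $Y_0\le0$, the right side of \eqref{regular} for $\kappa=\frac12\zeta'$ is at most $(\e-\eta/8)u<0$. So such a point is not critical. For $\delta>0$ the set $\{-\frac12\le Y_0\le-\delta\}$ is a compact subset of $B(p,1)\setminus\{p\}$, and $Y_0\ge-4\e$ on $V^-$. The gradient flow of a smoothing of $Y_0$, suitably cut off, therefore moves $V^-\cong V$ into $\{Y_0>-2\delta\}$.
\end{proof}

Next we enclose all of $Z$, apart from a very small ball at $p$, in a union of handlebodies. For constants $c,\Lambda>0$ define, on $\{Y>0\}$,
\[
G=\min\bigl(\sqrt u+\sqrt Y,\ \Lambda Y\bigr),\qquad g=-\exp(-LG),\qquad L=\sqrt{2\Lambda/c}.
\]
Since $Y\le\eta u$, the set $K=\{G\ge c/2\}$ is compact, and on it $u\ge c^2/16$ and $L\sqrt Y\ge1$.

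\begin{lemma}\label{index}
Fix $c>0$ and let $\Lambda$ be sufficiently large. If $y\in K$ and $(0,H)$ lies in the convex hull of the supports of $g$ at $y$, then $H$ is negative definite on some $2$-plane.
\end{lemma}

\begin{proof}
Put $\sigma=\sqrt{Y/u}\le\sqrt\eta$ and $\beta=b+\zeta'a$. The supports of $Y$ have gradient $-\beta$ and Hessian at most $(2\eta/u+2\e)I\le(3\eta/u)I$. So the supports $(v,H_1)$ of $\sqrt u+\sqrt Y$ satisfy
\[
v=-\frac{\beta+\sigma a}{2\sqrt Y},\qquad 4u\sqrt Y\,H_1\le(4\sigma+6\eta)I-\sigma^{-2}\beta^2 .
\]

\emph{Case 1: $\Lambda Y\le\sqrt u+\sqrt Y$ at $y$.} Then $Y\le2/\Lambda$ and $\sigma^2\le32/(\Lambda c^2)$. Every support of $g$ has as its gradient a positive multiple of $-(b+\kappa a)$, with $0\le\kappa\le\zeta'+\sigma$. Since $w/u=\zeta/u-\sigma^2$, the right side of \eqref{regular} is at most
\[
\sigma+\sigma^2-(\eta/4-\e)\,c^2/16 .
\]
This is negative for large $\Lambda$, so $y$ is not critical.

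\emph{Case 2: $\Lambda Y>\sqrt u+\sqrt Y$ at $y$.} Up to a common positive factor, the supports of $g$ at $y$ are $(v,H_1-Lv^2)$. The form $\beta^2+(\beta+\sigma a)^2$ is at least $\frac12\sigma^2a^2$ and at least $\sigma^2\beta^2$. Also $\beta^2\ge b^2-2\eta I$. Using $L\sqrt Y\ge1$, we obtain
\begin{equation}\label{hess}
\begin{split}
4u\sqrt Y\,(H_1-Lv^2)&\le(4\sigma+6\eta)I-\sigma^{-2}\bigl(\beta^2+(\beta+\sigma a)^2\bigr)\\
&\le\tfrac1{20}I-\tfrac14(a^2+b^2).
\end{split}
\end{equation}
Write $\E$ for the average over pairs $(a,b)$ that produces $(0,H)$. The averaged gradient vanishes, so $|\E b|\le\zeta'+\sigma\le0.02$. The forms $S=\E a^2$ and $T=\E b^2$ are nonnegative and have trace $1$. By \eqref{regular} with $\kappa=0$, we have $\langle a,b'\rangle\le\e$ for every $a$ pointing to $p$ and every $b'$ pointing to $Q$. Averaging over $a$ and $b'$ independently gives
\[
\tr ST=\E\langle a,b'\rangle^2\le\E|\langle a,b'\rangle|\le2\e-\langle\E a,\E b\rangle\le0.03 .
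\]
Thus $S+T$ has trace $2$, and its square has trace at most $2.06$. Its largest eigenvalue is then less than $3/2$, so its second largest exceeds $1/4$. On the plane of the corresponding two eigenvectors, the average of \eqref{hess} is at most $(\frac1{20}-\frac1{16})I<0$.
\end{proof}

\begin{prop}\label{embed}
$V$ embeds in a handlebody with at most one $2$-handle attached.
\end{prop}

\begin{proof}
We first examine $w$ near $p$. For unit vectors $\xi\in T_pM$ let $w'(\xi)=\max_b\langle\xi,b\rangle$, where $b\in T_pM$ points to $Q$. By the first variation formula, $w(\exp_pt\xi)=tw'(\xi)+o(t)$ uniformly in $\xi$.

Choose a smooth compact subsurface of the unit sphere whose interior contains $\{w'\le2\eta/3\}$ and which lies in $\{w'\le3\eta/4\}$. Add to it each complementary component on which $w'\le3\eta/4$, and call the result $D$. Each component of $S^2\setminus D$ contains a cap $\{\langle\cdot,b\rangle>3\eta/4\}$, whose radius exceeds $\pi/3$. Three such caps cannot be disjoint, so $S^2\setminus D$ has one or two components. Hence \emph{$D$ is a union of disks and at most one annulus.}

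Choose $c$ so small that $8c^2$ is less than the injectivity radius at $p$ and the following hold at $y=\exp_pt\xi$ whenever $0<t\le4c^2$:
\begin{itemize}
\item[(i)] if $y\in Z$, then $\xi\in\Int D$;
\item[(ii)] if $\xi\in D$, then $Y(y)\ge\eta t/5$;
\item[(iii)] if $\xi\in D$, then $\langle\partial_t,b\rangle<\zeta'(t)$ for every $b$ at $y$.
\end{itemize}
Items (i) and (ii) follow from the expansion of $w$. For (iii), apply \eqref{angle} with $o=\exp_p2t\xi$ to get $\langle\partial_t,b\rangle\le w'(\xi)+o(1)$.

Now take $\Lambda$ large, and let $g_n$ be the smoothings of $g$ on $K$. Put $A=\{y\in K:g_n(y)\ge c_n\}$, where $c_n\to-\exp(-Lc)$ are regular values. For large $n$,
\[
\{G\ge2c\}\subset\Int A,\qquad A\subset\{G>c/2\}.
\]
By Lemmas \ref{smooth} and \ref{index}, for large $n$ all critical points of $-g_n$ in $A$ have index at most $1$. So $A$ is a disjoint union of handlebodies.

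On $Z$ we have $Y\ge\eta u/4$. As $\Lambda$ is large, $G\ge2c$ on $Z\cap\{u\ge4c^2\}$, so this set lies in $\Int A$. By (ii), the points $\exp_p4c^2\xi$ with $\xi\in D$ also lie in $\Int A$. Consider the radial segments $\exp_pt\xi$ with $\xi\in D$ and $0<t\le4c^2$. By (iii), all supports of $u$ and $Y$, and hence of $g$, have positive derivative along them. The same is then true of $g_n$ in $K$, for large $n$. So each segment enters $A$ exactly once, transversally, at a time $t(\xi)\ge c^2/16$ that depends smoothly on $\xi$. Put
\[
W=A\ \cup\ \bar B(p,c^2/20)\ \cup\ \{\exp_pt\xi:\ \xi\in D,\ c^2/20\le t\le t(\xi)\}.
\]
By (i), $W$ is a neighborhood of $Z$, so $V$ embeds in a component of $W$ by Lemma~\ref{shrink}. Finally, $W$ is obtained from $A$ and a disjoint ball by attaching $D\times[0,1]$ along $D\times\{0,1\}$. Each disk of $D$ contributes a $1$-handle. The annulus, if there is one, contributes a $1$-handle and a $2$-handle.
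\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
By Lemma \ref{pione} it suffices to show that each prime summand $P$ of $\widehat V$ is a graph manifold. If $\partial P\neq\varnothing$, this follows from (T2). If $P$ is closed, then $P$ minus a ball embeds in $V$, and so in the manifold of Proposition~\ref{embed}. Hence $P$ is a summand of that manifold, capped off, and Lemma~\ref{onehandle} applies.
\end{proof}

\section{Coverings by two families of elementary pieces}\label{topology}

Coverings of $3$-manifolds by two open sets were studied by G\'omez-Larra\~naga, Gonz\'alez-Acu\~na and Heil \cite{GGH2004,GGH2013}. The next theorem is a variant of their results that allows boundary and does not use the Poincar\'e conjecture.

\begin{theorem}\label{two}
Let $N$ be a compact $3$-dimensional submanifold of a $3$-manifold $N^+$ without boundary. Suppose that $\partial N$ consists of spheres and tori, and that each component of $N$ is $\pi_1$-injective in $N^+$. Let $O_1$ and $O_2$ be open sets covering $N$, such that each of their components that meets $N$ lies in an elementary submanifold of $N^+$. Then the components of $\widehat N$ are graph manifolds.
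\end{theorem}

\begin{proof}
Take a smooth function on $N$ equal to $0$ off $O_2$ and to $1$ off $O_1$. A regular level set $F$ between these values cuts $N$ into pieces, each lying in the interior of an elementary submanifold. Let $P\ne S^2\times S^1$ be a prime summand of a component of $\widehat N$. Then $P$ is irreducible, and we must show that it is a graph manifold.

\smallskip\noindent\textbf{Step 1: transferring the pieces to $P$.}
Removing finitely many balls $B_i$ from $P$ gives a manifold $P_0$, which we regard as a $\pi_1$-injective submanifold of $N$ with $\partial P\subset\partial N$. We may assume that $S=\bigcup\partial B_i$ lies in $\Int N$ and is transverse to $F$. Span the circles of $F\cap S$ by disjoint disks in the $B_i$. This extends $F\cap P_0$ to a two-sided surface $F'\subset P$.

The disks cut $B_i$ into balls, one for each component of $\partial B_i\setminus F$. So each piece $U'$ of $P$ cut along $F'$ consists of a connected part $U_0$ of an old piece, with balls glued on along connected planar surfaces. In particular $\pi_1U_0\to\pi_1U'$ is onto. Consequently:

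\begin{itemize}
\item[(a)] The image of $\pi_1U'$ in $\pi_1P$ is small.
\end{itemize}
We also claim:
\begin{itemize}
\item[(b)] If $P$ is closed, then $U'$ lies in the interior of an elementary submanifold of $P$.
\end{itemize}

Indeed, let $E\subset N^+$ be elementary, with $U_0\subset\Int E$ and $\partial E$ transverse to $S$. Let $E_0$ be the component of $E\cap P_0$ containing $U_0$. The boundary circles of $E_0\cap S$ avoid $U_0$, so they bound disjoint disks in the $B_i$ that avoid $U'$. Add to $E_0$ the regions of the $B_i$ that these disks cut off along $E_0\cap S$. The result $E'\subset P$ contains $U'$ in its interior. Abstractly, $E'$ is obtained from $E$ as follows: attach $2$-handles along $\partial E\cap S$, which closes the components of $E\cap S$ into spheres; then cut along these spheres, cap them, and take a component. So $E'$ is elementary by \eqref{closure}.

\smallskip\noindent\textbf{Step 2: $P$ has boundary or $\pi_1P$ is infinite.}
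If $\partial P$ is compressible, then $P$ is a solid torus, so assume that it is not. Property (a) survives compression of $F'$, which only cuts pieces along disks and adds $2$-handles to them. A sphere or disk component of $F'$ cuts off a ball, and (a) also survives the deletion of all components of $F'$ in that ball. After finitely many such moves, $F'$ is incompressible and contains no spheres or disks.

The pieces are now irreducible and $\pi_1$-injective, so their fundamental groups are small. Hence $F'$ consists of $\pi_1$-injective annuli and tori. Every piece has boundary. Otherwise $P$ would be closed and aspherical with small fundamental group, which is impossible because a torsion-free small group has cohomological dimension at most $2$. No piece is a ball, since its boundary contains a $\pi_1$-injective annulus or torus. By (T2) the pieces are Seifert manifolds.

The curves of $\partial F'$ are essential on the tori of $\partial P$, and so cut those they meet into annuli. Thus a regular neighborhood of $F'\cup\partial P$ is a circle bundle. Its complement is a copy of the pieces. By (T1), $P$ is a graph manifold.

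\smallskip\noindent\textbf{Step 3: $P$ is closed and $\pi_1P$ is finite.}
Suppose that $P$ is not a graph manifold. We first show that \emph{every elementary $E\subset P$ lies in a ball or a solid torus.} We use induction on the number of boundary tori, and then on the number of boundary spheres. Since $E\neq P$, the boundary of $E$ is nonempty.

A boundary sphere bounds a ball. Either this ball contains $E$, or we add it to $E$ and use induction. If $\partial E$ consists of tori, then since $\pi_1P$ is finite there is a compressing disk for one of them, say $T$, whose interior misses $\partial E$. If the disk is outside $E$, add its neighborhood to $E$ as a $2$-handle and use induction. If it is inside, compressing $T$ gives a sphere in $\Int E$, which bounds a ball $B$ in $P$. If $T\not\subset B$, then $T$ bounds a solid torus containing $E$. If $T\subset B$, then $E\cup B$ is elementary by \eqref{closure} and has fewer boundary tori. This proves the claim.

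Call a set \emph{confined} if it lies in the interior of a ball or solid torus in $P$. By (b) and the claim, all pieces are confined. Since $b_1(P)=0$, every component of $F'$ separates, and the dual graph of $F'$ is a tree. The complement of a ball or solid torus in $P$ is connected. So each component of $F'$, being confined, has a confined side. Direct the corresponding edge away from such a side.

The finite tree has a vertex with no outgoing edge. This is a piece $U'$ all of whose complementary components are confined. Let $E$ be a ball or solid torus with $U'\subset\Int E$. The connected set $X=P\setminus\Int E$ lies in one complementary component of $U'$. Hence $P=\Int E\cup\Int E'$ for a second ball or solid torus $E'$.

If one of $E$, $E'$ is a ball, its complement is bounded by a sphere and lies in the other, which embeds in $S^3$. By Alexander's theorem $P=S^3$. If both are solid tori, then $\partial X$ is a compressible torus in $E'$. So either $X$ is a solid torus and $P$ is a lens space, or $X$ lies in a ball, which can replace $E'$. In every case $P$ is a graph manifold, a contradiction.
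\end{proof}

\section{Drilling a net and collapsing the remainder}\label{spine}

In this section we prove Theorem 0.1$'$. The phrase \emph{in the units of $x$} means that distances are divided by $r(x)$. In these units $|r-1|\le\lambda d_x$. The letter $C$ denotes universal constants. Let $\mu$ be given by Theorem~\ref{balls}, and put $\theta=\mu^2$. We shall fix a large universal integer $m$ at the end. In terms of it, set
\[
\delta=\frac{\mu}{8m},\qquad \kappa=\coth\mu+\coth\frac\delta2,\qquad \tau=\frac{\exp(-120\kappa)}{4\kappa},\qquad s=\frac\tau2 .
\]
Note that $\tau\le\delta/4$. The constant $\lambda$ is taken small after all of these.

The volume hypothesis is used only in the following lemma.

\begin{lemma}\label{packing}
Given $0<\sigma\le1$, the following holds for small $\lambda$. In the units of any $x$, a $\sigma$-separated subset of $B(x,2)$ has at most $100\sigma^{-2}$ points.
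\end{lemma}

\begin{proof}
Otherwise, take a pointed Gromov--Hausdorff limit of counterexamples with $\lambda\to0$. It is a complete Alexandrov space of nonnegative curvature. Its dimension is an integer $k\le2$, because a three-dimensional limit forces a positive lower bound on the volumes of the unit balls \cite[\S10]{BGP1992}. The Bishop--Gromov inequality holds for its $k$-dimensional Hausdorff measure \cite[Chapter 10]{BBI2001}. So a ball of radius $\sigma/2$ centered in $\bar B(x,2)$ has at least $(\sigma/10)^2$ times the measure of $B(x,3)$. This contradicts the existence of more than $100\sigma^{-2}$ such balls that are disjoint.
\end{proof}

\subsection{Drilling}

Choose a maximal set $\mathcal P\subset M$ for which the balls $B(p,r(p))$, $p\in\mathcal P$, are disjoint, and put $f=d_{\mathcal P}$. Then $f\le3r$ everywhere, and $f=d_p$ on $B(p,r(p)/2)$. Theorem~\ref{balls} with $\varrho=r(p)$ gives $\ell_p$ and $V_p^-\subset V_p\subset B(p,r(p)/2)$. Define
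\[
N=M\setminus\bigcup\Int V_p,\qquad \Omega=M\setminus\bigcup B(p,3\ell_p),\qquad N^+=M\setminus\bigcup V_p^- .
\]
Then $N\subset\Omega\subset N^+$, and $N^+$ is $N$ with an open collar attached.

Let $y\in\Omega$. Since $\ell_p\ge\mu r(p)$, we have $f(y)\ge2\mu r(y)$ and $B(y,\mu r(y))\subset N^+$. Applying Theorem~\ref{balls} at $y$ with $\varrho=\mu r(y)$, we find:
\begin{equation}\label{models}
\text{\emph{for $y\in\Omega$, the ball $B(y,\theta r(y))$ lies in an elementary submanifold of $N^+$.}}
\end{equation}

\subsection{Flowing towards the cut locus}

For $y,z\in M$ put $e_z(y)=f(y)+d(y,z)-f(z)\ge0$. Call $y\in\Omega$ \emph{prolongable} if, in the units of $y$, there is a point $z$ with $\delta\le d(y,z)\le10$ and $e_z(y)\le\tau$. Thus a shortest path from $\mathcal P$ to $y$ can almost be extended by a definite length. The next lemma is a quantitative relative of the fact that the gradient flow of a distance function preserves the cut locus (cf.\ \cite{ACNS2013}).

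\begin{lemma}\label{flow}
$N$ is isotopic in $N^+$ to a submanifold $N'\subset\Omega$ that contains no prolongable point.
\end{lemma}

\begin{proof}
Let $f_n$ be the smoothings of $f$ on $\Omega$, and let $\tilde r$ be a smooth function with $r\le\tilde r\le2r$. Below, $o(1)$ refers to $n\to\infty$ with $M$ fixed. Let $N'$ be the image of $N$ under the time-$40$ flow of $\tilde r\,\nabla f_n$. Since $f_n$ does not decrease along the flow, a trajectory cannot pass from $\partial B(p,4\ell_p)$ to $\partial B(p,3\ell_p)$ when $n$ is large. So trajectories from $N$ stay in $\Omega$.

Suppose that $y\in N'$ is prolongable, with corresponding point $z$, and work in the units of $y$. Let $y(t)$, $0\le t\le40$, be the trajectory run backwards from $y$. It lies in $\Omega\cap B(y,200)$, where $\frac12\le\tilde r\le3$ and $f\ge\mu$. Since $f_n(y(t))$ does not increase,
\[
d(y(t),z)\ge f(z)-f(y(t))\ge\delta-\tau-o(1)\ge\delta/2 .
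\]
At any point of $\Omega\cap\bar B(y,200)$ with $d=d_z\ge\delta/2$, let $a$ point to $\mathcal P$ and $b$ to $z$. Hinge comparison with curvature $-1$ gives
\[
\cosh(f+d-e_z)\le\cosh(f+d)-\sinh f\,\sinh d\,\bigl(1+\langle a,b\rangle\bigr).
\]
Therefore $1+\langle a,b\rangle\le(\coth f+\coth d)\,e_z\le\kappa e_z$. For fixed $b$ this holds for all $a$, so every convex combination of the vectors $a$ has norm at least $1-\kappa e_z$. By Lemma~\ref{smooth} and compactness,
\begin{equation}\label{grad}
|\nabla f_n|\ge1-\kappa e_z-o(1)
\end{equation}
along the trajectory, uniformly in $y$ and $z$.

The Lipschitz function $h(t)=f_n(y(t))+d(y(t),z)-f(z)$ equals $e_z(y(t))+o(1)$. Almost everywhere it satisfies
\[
h'\le\tilde r\,|\nabla f_n|\,\bigl(1-|\nabla f_n|\bigr)\le3\kappa h+o(1).
\]
By Gronwall's inequality, $h\le\tau\exp(120\kappa)+o(1)=1/(4\kappa)+o(1)$. Now \eqref{grad} gives $|\nabla f_n|\ge\frac12$ along the whole trajectory. So $f_n$ decreases at rate at least $\frac18$, and by at least $5$ in total. This contradicts $0\le f$ and $f(y)\le3$.
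\end{proof}

\subsection{The remainder is one-dimensional}

\begin{lemma}\label{count}
In the units of any $x$, an $s$-separated subset of $N'\cap B(x,1)$ has at most $C/(ms^2)$ points.
\end{lemma}

\begin{proof}
Each point $z_j$ of the subset has a nearest point of $\mathcal P$ in $B(x,5)$. By the Bishop--Gromov inequality there are at most $C$ points of $\mathcal P$ in this ball. So we may assume that all $z_j$ have the same nearest point $p$. Let $\gamma_j$ be a unit speed shortest path from $p$ to $z_j$, of length $f_j=f(z_j)\ge\mu$. By Lemma~\ref{packing} with $\sigma=s/10$, it suffices to show that the points
\[
\gamma_j(f_j-4k\delta)\in B(x,2),\qquad 0\le k<m,
\]
are $(s/10)$-separated.

Suppose that $\gamma_j(t)$ and $\gamma_{j'}(t')$ are at distance less than $s/10$, where $t=f_j-4k\delta$, $t'=f_{j'}-4k'\delta$ and $f_j\le f_{j'}$. Then $|t-t'|<s/10$, so $d(\gamma_j(t),\gamma_{j'}(t))<s/5$. Since $t\le f_j\le2t$ and the curvature is at least $-\lambda^2$, monotonicity of comparison angles gives
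\[
d\bigl(z_j,\gamma_{j'}(f_j)\bigr)<3s/5 .
\]
Moreover $f_{j'}-f_j=4(k'-k)\delta+t'-t$. If $k=k'$, then $d(z_j,z_{j'})<s$, so $j=j'$. If $k\ne k'$, then $d(z_j,z_{j'})\ge f_{j'}-f_j\ge3\delta$, while $e_{z_{j'}}(z_j)<3s/5$. Then $z_j$ is prolongable, contrary to Lemma~\ref{flow}.
\end{proof}

We now cut $N'$ by well-chosen metric spheres. This is Szpilrajn's argument \cite{Szp1937} at a fixed scale; compare \cite{Pap2020}.

\begin{lemma}\label{cover}
If $m$ is large, then $N'$ is covered by two open sets $O_1$, $O_2$ such that any component of either that contains a point $y$ lies in $B(y,\theta r(y))$.
\end{lemma}

\begin{proof}
Choose a maximal set $\{z_j\}\subset N'$ for which the balls $B(z_j,s\,r(z_j))$ are disjoint. Then the balls $B_j=B(z_j,3s\,r(z_j))$ cover $N'$. Choose also a maximal set $\{x_i\}\subset M$ for which the balls $B(x_i,\theta r(x_i)/100)$ are disjoint. Then the balls $B(x_i,\theta r(x_i)/20)$ cover $M$. We take $m$ so large that $s\le\theta/100$.

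In the units of $x_i$, at most $C/(ms^2)$ of the $B_j$ meet $\bar B(x_i,\theta/10)$, by Lemma~\ref{count}. Each of them has diameter at most $12s$. Averaging over radii in $[\theta/20,\theta/10]$, we find a metric sphere $S_i$ about $x_i$ that meets at most $C/(ms\theta)$ of the $B_j$.

Let $O_1$ be the union of those $B_j$ that meet some $S_i$, and let $O_2=M\setminus\bigcup S_i$. These sets cover $N'$. Each component of $O_2$ lies inside one of the spheres $S_i$, so it has the required size.

Let $y\in O_1$, and use the units of $y$. A ball of $O_1$ that meets $B(y,\theta)$ also meets a sphere $S_i$ with $x_i\in B(y,2\theta)$. By the Bishop--Gromov inequality there are at most $C$ such indices $i$. So the balls of $O_1$ that meet $B(y,\theta)$ have total diameter at most $C/(m\theta)$, where $C$ does not depend on $m$. Fix $m>C/\theta^2$. The total diameter is then less than $\theta$, so the component of $y$ cannot leave $B(y,\theta)$.
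\end{proof}

\begin{proof}[Proof of Theorem 0.1$'$]
The boundary of $N'\cong N$ consists of spheres and tori. By Lemma~\ref{flow}, the components of $N'$ are $\pi_1$-injective in $N^+$. By Lemma~\ref{cover} and \eqref{models}, Theorem~\ref{two} applies to $N'$. So the components of $\widehat N$ are graph manifolds. The manifold $M$ is obtained by gluing $N$ to the elementary manifolds $V_p$ along spheres and tori. Gluing along a sphere forms a connected sum or adds a summand $S^2\times S^1$. Hence $M$ is a graph manifold by (T1).
\end{proof}

\section{Completion of the proof of the collapsing theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Write $M=M_\alpha$ and $\omega=\omega_\alpha$, with $\alpha$ large.

\smallskip\noindent\textbf{Case 1: $M$ is closed.}
We choose the scale as in \cite{MT2008} and \cite{KL2014}. Let $R(x)$ be the largest $R\le\diam M$ such that $\sec\ge-R^{-2}$ on $B(x,R)$. If $R(x)-d(x,y)$ is positive, it is an admissible radius at $y$. So $R$ is $1$-Lipschitz. The radius $\rho$ in \eqref{hyp} is at most $R(x)$, so the Bishop--Gromov inequality gives
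\[
\vol B(x,R(x))\le C\omega R(x)^3 .
\]
Fix $\lambda<\frac12$ as in Theorem 0.1$'$ and put $r=\lambda R$. All hypotheses of that theorem hold once $C\omega\le\lambda^4$.

\smallskip\noindent\textbf{Case 2: $\partial M\neq\varnothing$.}
We put a collapsed smooth metric on the double $DM$. First multiply the metric by $e^{2\phi}$, where $\phi$ is $C^2$-small and has positive outward normal derivative. The boundary becomes strictly convex, and \eqref{hyp} holds with $\rho/2$ and $16\omega$ in place of $\rho$ and $\omega$. Rename these $\rho$ and $\omega$. Since $M$ is compact and $\omega$ is small, the radii $\rho$ have a positive lower bound on $M$.

The function $t=d_{\partial M}$ is now smooth and concave on a collar $\{t\le t_0\}$. Let $\psi$ be smooth, concave and nondecreasing, with $\psi(0)=0$, $\psi'(0)>0$, and $\psi$ constant on $[t_0/2,\infty)$. For $\nu>0$ consider
\[
\Sigma_\nu=\{(x,z)\in M\times\mathbb R:\ z^2=\nu\,\psi(t(x))\}.
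\]
This is a smooth closed hypersurface diffeomorphic to $DM$. It is a regular level set of the convex function $z^2-\nu\psi(t)$. By the Gauss equation, its sectional curvatures are at least those of $M\times\mathbb R$.

The projection $\Sigma_\nu\to M$ is $1$-Lipschitz and onto. Hence $\diam\Sigma_\nu\ge\diam M$, and the ball $B((x,z),\rho)$ projects into $B(x,\rho)$. So this ball has $\sec\ge-\rho^{-2}$, and its volume is at most
\[
2\vol B(x,\rho)+(\vol\Sigma_\nu-2\vol M).
\]
The last term tends to $0$ as $\nu\to0$. For small $\nu$, therefore, $\Sigma_\nu$ satisfies \eqref{hyp} with $3\omega$. By Case 1, $DM$ is a graph manifold.

Let $P$ be a prime summand of $M$. If $P$ is closed, it is a summand of $DM$. Otherwise $P$ is irreducible with incompressible toral boundary. Its double is then an irreducible summand of $DM$, in which $\partial P$ is incompressible. In both cases $P$ is a graph manifold by (T1), and hence so is $M$.
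\end{proof}

\end{document}
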